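\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Statement}[Theorem]{Statement}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Bb}{\mathbb B}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\size}{size}

\title{The order of invariant multilinear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the differential operators
$T(V_1)\otimes\dots\otimes T(V_m)\to T(W)$ between tensor fields on an
$n$-dimensional manifold that commute with all vector fields. Their order is at
most $1$ for $m=1$ (Rudakov) and at most $3$ for $m=2$ (Grozman). In both cases
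the maximum is the same in all dimensions. On the line the maximal order is
quadratic in $m$.

I prove that for many arguments the line is an exception. Let the types of the
arguments be taken from a fixed finite set, and let $W$ be arbitrary. For
every $n\ge2$ the order is $O(m^{11/6})$, and it is also
$O(m^{1+1/(\sqrt n-1)})$. Wronskians have order of magnitude $m^{1+1/n}$. So the
growth exponent of the maximal order is $2$ on the line, lies strictly between
$1$ and $2$ in every other dimension, and tends to $1$ as $n\to\infty$. A similar
bound holds for operators that commute only with divergence-free fields. The
proof places the singular vector in a Bergman space and uses H\"ormander's
$L^2$-estimate.
\end{abstract}

\maketitle

\section*{Preface}

Grozman's paper \cite{G} solves Veblen's problem for operators with two
arguments and asks what happens for more. Every classification of this kind
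rests on a bound for the order, and in \cite{G} the bound comes out of a long
direct computation. The present paper is about such a bound for any number of
arguments. It gives no list of operators, and for $n\ge2$ the upper and lower
exponents do not meet. The proofs are complete. Apart from basic facts on Bergman
spaces, the only result they borrow is H\"ormander's estimate, stated in \S3.

\section*{Introduction}

\subsection*{1. Invariant operators: from two arguments to many}
Veblen asked which differential operators on tensor fields are given by the same
formula in all coordinate systems; for the history, see \cite{Ki,G}. With one
argument and irreducible fibers, the only such operator of positive order is the
exterior differential \cite{R}. With two arguments, the list of \cite{G} stops at
order $3$. Dimension $1$ has an extra operator, but order $3$ is attained in every
dimension.

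With $m$ arguments the order is no longer bounded. On the line, the Wronskian of
$m$ densities of equal weight is invariant and has order $m(m-1)/2$. In dimension
$n$ there are about $j^n/n!$ partial derivatives of order at most $j$, so the
analogous determinant only has order about $m^{1+1/n}$. The question is whether
this drop is a property of determinants or of all invariant operators.

\subsection*{2. Related results}
Most of what is known concerns the line. Feigin and Fuchs classified the
skew-symmetric operators \cite{FF1,FF2}, and Bouarroudj the ternary ones
\cite{Bo}. Dotsenko's proof of the rational hit conjecture \cite{Do} settles the
case of functions. Operations on vector fields are described by Dotsenko,
Mashurov and Sartayev \cite{DMS}. The closest result to ours is due to Chen, Su,
Wu and Xiao \cite{CSWX}: on the line, the order is at most $m^2-m+1$ for all
weights.

For arbitrary $n$, Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that
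tensor products of modules of tensor fields are Noetherian. Hence the order is
bounded once the $V_i$ are fixed. Katsylo and Timashev \cite{KT} bound the order
when the target is fixed as well. Invariant multilinear operators on symplectic
manifolds were studied in \cite{Ma,RS}. I know of no earlier subquadratic bound,
independent of the target, in any fixed dimension.

\subsection*{3. Methods}
The algebraic arguments of \cite{G,FKK} reach dimension $n$ by restricting to the
coordinate axes. Combined with \cite{CSWX}, this bounds the degree in each
coordinate by $m^2-m+1$, and so the order by $n(m^2-m+1)$. Such an argument
cannot show that higher dimension is more restrictive than the line.

The restriction comes from the shears $F(x)\,\partial/\partial y$, which do not
exist on the line. I extract it from them by positivity. Hermitian forms were used
for Lie algebras of vector fields by Gelfand, Feigin and Fuchs \cite{GFF}. Our
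Lemma~\ref{comm} is a version of H\"ormander's commutator condition for
solvability \cite{H1}, and it is derived from his $L^2$-estimate \cite{H2}.

\subsection*{4. Singular vectors in a Bergman space}
Following Rudakov, we replace an operator by its singular vector. After a
reduction to scalar arguments, this is a homogeneous polynomial
$P(z_1,\dots,z_k)$ in $k$ vector variables. Think of $|P|^2$, with a suitable
weight, as the distribution of $k$ random points in the unit ball. A variable of
degree $a$ gives a point at distance about $1/a$ from the sphere.

Freeze one point at $w$. Invariance under a field directed along $w$ says that the
other points must cancel the contribution of the frozen one. If $w$ is near the
sphere, they have to crowd around it. Invariance under the shears orthogonal to
$w$ limits this crowding. The two conditions are compatible only if the degree is
small. This paragraph is only a guide to \S\S3--5.

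\subsection*{5. The result}
Theorem~\ref{main} bounds the order in terms of the total size of the arguments,
whatever the target. Corollary~\ref{growth} draws the conclusion about the growth
exponent. Theorem~\ref{svect} treats the divergence-free case. For $n\ge5$ it
also gives a subquadratic bound that is uniform in the density weights.

\subsection*{6. On open problems}
I expect the true exponent to be $1+1/n$, but I cannot prove this for any $n\ge2$.
The bound of Theorem~\ref{main} grows with the fibers $V_i$. I do not know whether
a subquadratic bound holds for all fibers at once. In the divergence-free case the
method gives nothing subquadratic for $n\le4$ as it stands; this includes the
symplectic plane.

\section{Operators of high order, and the theorem}

All fibers are finite-dimensional complex $\gl(n)$-modules, and $T(V)$ is the
space of tensor fields with fiber $V$. An operator is \emph{invariant} if it
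commutes with the Lie derivatives $L_\xi$ along all vector fields $\xi$. It then
has constant coefficients in every chart. Its \emph{order} is the largest total
number of derivatives in one term. Let $\cL_1$ be the Lie algebra of polynomial
vector fields on $\C^n$ that vanish at the origin together with their first
derivatives.

An irreducible fiber has the form $V=V^0\otimes\Vol^\lambda$. Here
$\lambda\in\C$, and $V^0$ is an irreducible module of covariant tensors of rank
$r=r(V)$ whose Young diagram has fewer than $n$ rows. Put
\[
\size V=1+r+|\lambda|.
\]
Functions have size $1$. For $n\ge2$, vector fields have size $n+1$.

\subsection*{1.1. Wronskians}
The following construction is well known; see \cite{FF2} for $n=1$ and
\cite{Ks,Et} for Wronskians in several variables.

\begin{Statement}\label{wr}
For every $V$ and $m$, there is a nonzero invariant $m$-linear operator on $T(V)$
of order at least
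$\frac m2\big\lfloor(m/(2\dim V))^{1/n}\big\rfloor$.
\end{Statement}

\begin{proof}
Grade $U=\Lambda^m(\C[z]\otimes V)$ by the degree in $z$, and let $W=U_d$ be its
lowest nonzero component. The algebra $\cL_1$ raises the degree. So the projection
$\pi\colon U\to W$ commutes with the fields vanishing at $0$, if these act on $W$
through their linear parts.

Define $B(f_1,\dots,f_m)(p)$ by applying $\pi$ to the exterior product of the
Taylor expansions of the $f_i$ at $p$. Every vector field is the sum of a constant
field and a field vanishing at $p$. Hence $B$ is invariant.

The order $d$ of $B$ is the sum of the $m$ smallest degrees in a homogeneous basis
of $\C[z]\otimes V$. At most $j^n\dim V$ basis elements have degree less than $j$.
Take $j=\lfloor(m/(2\dim V))^{1/n}\rfloor$. Then at least $m/2$ of the $m$ degrees
are $\ge j$.
\end{proof}

\subsection*{1.2. The upper bound}
Call $Q>0$ \emph{admissible} for $n$ if, for some $c>0$,
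\begin{equation}\label{chi}
\chi(\theta):=n-1-Q(Q+2)\cos^2\theta+c\cos Q\theta>0
\qquad\text{for }|\theta|\le\pi/2 .
\end{equation}
In \S6 we check that the following numbers are admissible:
\[
\begin{array}{c|c|c|c}
n=1&n\ge2&n\ge5&n\ge2\\ \hline
\text{every }Q<1&Q=6/5&\text{every }Q\in[1,2)&Q=\sqrt n-1
\end{array}
\]

\begin{Theorem}\label{main}
Let $Q$ be admissible for $n$. There is a constant $C=C(n,Q)$ with the following
property. Let $V_1,\dots,V_m$ be irreducible, let $s=\sum\size V_i$, and let $W$
be arbitrary. Then every nonzero invariant differential operator
$B\colon T(V_1)\otimes\dots\otimes T(V_m)\to T(W)$ satisfies
\[
\ord B\le C\,s^{1+1/Q}.
\]
The $\cL_1$-module $\bigotimes_i(\C[z]\otimes V_i)$ is generated by its elements
of degree at most $Cs^{1+1/Q}$.

In particular, for every $n\ge2$,
\[
\ord B\le C_n\,\min\big(s^{11/6},\ s^{1+1/(\sqrt n-1)}\big).
\]
\end{Theorem}

By polarization, the theorem also applies to nonlinear operators. An invariant
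polynomial operator of degree $m$ in a tensor field of fixed type has
$O(m^{1+1/Q})$ derivatives in each term.

For an irreducible $V$, let $d_m(V)$ be the maximal order of an invariant
$m$-linear operator on $T(V)$, and put
$\omega_n(V)=\limsup_{m\to\infty}\log d_m(V)/\log m$. Statement~\ref{wr} and
Theorem~\ref{main} give the following.

\begin{Corollary}\label{growth}
For every $V$ we have $\omega_1(V)=2$, and
\[
1+\frac1n\le\omega_n(V)\le\min\Big(\frac{11}6,\ 1+\frac1{\sqrt n-1}\Big)
\qquad\text{for }n\ge2 .
\]
Moreover, $\omega_n(V)\le3/2$ for $n\ge5$.
\end{Corollary}

\begin{Theorem}\label{svect}
Let $n\ge2$ and $0<Q<\sqrt n-1$. Let $V_1,\dots,V_m$ be irreducible. Suppose that
a nonzero differential operator
$B\colon T(V_1)\otimes\dots\otimes T(V_m)\to T(W)$ commutes with all
divergence-free vector fields. Then
\[
\ord B\le C(n,Q)\Big(\sum_i\big(1+r(V_i)\big)\Big)^{1+1/Q}.
\]
\end{Theorem}

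\section{The beginning of the proof}

Let $B$ have order $d$. Evaluate $B$ at the origin and apply a linear form on $W$
that does not kill all the terms of order $d$. We obtain a functional on
$\bigotimes(\C[z]\otimes V_i)$. If $\xi\in\cL_1$, then $L_\xi f$ vanishes at the
origin for every $f\in T(W)$. So the functional kills the image of every $L_\xi$
with $\xi\in\cL_1$. Since $\cL_1$ is graded, so does its homogeneous component of
degree $d$, which is nonzero.

Call a nonzero homogeneous functional with this property \emph{singular}. It
suffices to bound the degree of singular functionals. This also proves the
statement on generators: in a degree with no singular functional, every element
is a sum of images of elements of lower degree.

Next we pass to scalar arguments. Let $F_\lambda$ be $\C[z]$ with the action
$L_\xi=\xi+\lambda\Div\xi$. For $V=V^0\otimes\Vol^\lambda$, put
$\ell=\lfloor|\lambda|\rfloor+1$, and let $\mathrm{pr}$ be a projection of the
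covariant tensors of rank $r$ onto $V^0$. Consider the map
\[
F_{\lambda/\ell}^{\otimes\ell}\otimes F_0^{\otimes r}\longrightarrow\C[z]\otimes V,
\qquad
(u_1,\dots,u_\ell,g_1,\dots,g_r)\longmapsto
u_1\cdots u_\ell\,\mathrm{pr}(dg_1\otimes\dots\otimes dg_r).
\]
It commutes with vector fields and lowers the degree by $r$. It is onto, as one
sees by taking linear $g_j$. We have $\ell+r\le\size V$ and $|\lambda/\ell|\le1$.

Substitute these maps in all arguments of a singular functional of degree $d$. The
result is a singular functional of degree at least $d$ with at most $s$ scalar
arguments. Thus Theorem~\ref{main} reduces to the following statement.

\begin{Statement}\label{core}
Let $Q$ be admissible for $n$, and let $|\lambda_i|\le1$ for $1\le i\le k$. If
$\psi$ is a singular functional of degree $d$ on
$F_{\lambda_1}\otimes\dots\otimes F_{\lambda_k}=\C[z_1,\dots,z_k]$, where
$z_i\in\C^n$, then $d\le C(n,Q)\,k^{1+1/Q}$.
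\end{Statement}

The functional $\psi$ depends only on a finite jet at the origin. So we may apply
it to holomorphic germs. The equation $\psi(L_\xi u)=0$ remains true for
holomorphic $u$ and for holomorphic $\xi$ with zero $1$-jet.

\section{The singular vector in a Bergman space}

\subsection*{3.1. Notation}
Let $\Bb$ be the unit ball of $\C^n$, and let $\langle z,w\rangle=\sum z^a\bar w^a$.
Let $N\ge4$ be an integer, to be chosen in Lemma~\ref{point} in terms of $n$ and
$Q$ only. Put
\[
\delta(z)=1-|z|^2,\qquad\varphi=-N\log\delta,\qquad
d\mu=\mathrm{const}\cdot e^{-\varphi}\,dV,
\]
where $dV$ is Lebesgue measure and $\mu(\Bb)=1$. We also write $\mu$ for the
product measure on any power of $\Bb$, and $\|\cdot\|$ for the norm in $L^2(\mu)$.

The monomials form an orthogonal basis of the space of holomorphic functions in
$L^2(\mu)$. On $\Bb$ this space has the reproducing kernel $K(\langle z,w\rangle)$,
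where
\[
K(t)=(1-t)^{-\nu}=\sum_{a\ge0}b_at^a,\qquad \nu=N+n+1;
\]
see \cite[Ch.~2]{Z}. If $u$ is a polynomial on $\C^n$ and $u_a$ is its component of
degree $a$, then
\begin{equation}\label{berg}
\int\langle z,w\rangle^au(w)\,d\mu(w)=\frac{u_a(z)}{b_a},\qquad
\int\frac N\delta\,|u|^2d\mu=\sum_a(N+n+a)\|u_a\|^2 .
\end{equation}
The first formula is the reproducing property. The second follows in polar
coordinates, since $\mathrm B(a+n,N)/\mathrm B(a+n,N+1)=(N+n+a)/N$ for Euler's
beta function.

The complex Hessian of $\varphi$ is a Hermitian metric on $\Bb$. For a vector $\xi$
and a form $\alpha$ of type $(1,0)$ at the point $z$, it gives
\begin{equation}\label{metric}
|\xi|_\varphi^2=\frac N\delta\Big(|\xi|^2+\frac{|\langle\xi,z\rangle|^2}\delta\Big),
\qquad
|\alpha|_\varphi^2=\frac\delta N\big(|\alpha|^2-|\alpha(z)|^2\big).
\end{equation}
Here $\alpha(z)$ is the value of $\alpha$ on the radius vector.

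Let $\xi$ be a vector field holomorphic near $\overline\Bb$. Let $\Theta$ be its
diagonal action on $\Bb^p$, a derivation of type $(1,0)$. Integration by parts
gives
\begin{equation}\label{parts}
\int\Theta(U)\,d\mu=\int U\sum_i(\xi\varphi-\Div\xi)(z_i)\,d\mu .
\end{equation}
In all our uses, $U$ and its first derivatives are $O(\prod\delta(z_i)^{-2})$. So
there are no boundary terms.

\subsection*{3.2. The commutator inequality}
We use H\"ormander's estimate \cite{H2} in the following form
\cite[Th\'eor\`eme 4.1]{De}.

\smallskip
{\sl Let $\Omega\subset\C^q$ be pseudoconvex, and let $\Phi$ be smooth and strictly
plurisubharmonic on $\Omega$. If a smooth $g\in L^2(\Omega,e^{-\Phi})$ is
orthogonal to all holomorphic functions in this space, then
\[
\int|g|^2e^{-\Phi}dV\le\int|\bar\partial g|_\Phi^2\,e^{-\Phi}dV .
\]
The norm on the right is defined by the complex Hessian of $\Phi$.}
\smallskip

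Indeed, such a $g$ is the solution of least norm of the equation
$\bar\partial v=\bar\partial g$.

\begin{Lemma}\label{comm}
Let $\xi$ be holomorphic near $\overline\Bb$ with $\Div\xi=0$. Let $R$ be a
polynomial on $\Bb^p$ such that $\int\Theta(u)\bar R\,d\mu=0$ for all polynomials
$u$. Then
\[
\int\sum_i\Big(|\xi|_\varphi^2-|\partial(\xi\varphi)|_\varphi^2\Big)(z_i)\,
|R|^2\,d\mu\le0 .
\]
\end{Lemma}

\begin{proof}
Put $H=\sum_i(\xi\varphi)(z_i)$. Since $\Theta\bar R=0$, formula \eqref{parts}
gives
\[
\int uH\bar R\,d\mu=\int\Theta(u\bar R)\,d\mu=0
\]
for all polynomials $u$. So $\bar HR$ is orthogonal to the holomorphic functions.
We have $\bar\partial(\bar HR)=R\,\overline{\partial H}$. H\"ormander's estimate on
$\Bb^p$, with $\Phi=\sum\varphi(z_i)$, yields
\[
\int|H|^2|R|^2d\mu\le\int\sum_i|\partial(\xi\varphi)|_\varphi^2(z_i)\,|R|^2d\mu .
\]
On the other hand, $\Theta\bar H=\sum_i|\xi|^2_\varphi(z_i)$. Apply \eqref{parts}
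to $U=\bar H|R|^2$:
\[
\int|H|^2|R|^2d\mu=\int\sum_i|\xi|^2_\varphi(z_i)\,|R|^2d\mu
+\int\bar H\,(\Theta R)\,\bar R\,d\mu .
\]
By the complex conjugate of \eqref{parts}, the last integral equals
$\int\bar\Theta\big((\Theta R)\bar R\big)d\mu=\|\Theta R\|^2\ge0$. Comparing the
two displays proves the lemma.
\end{proof}

\subsection*{3.3. Freezing one point}
Let $\psi$ be as in Statement~\ref{core}. There is a unique homogeneous polynomial
$P$ of degree $d$ such that $\psi(u)=\int u\bar P\,d\mu$ for all $u$ holomorphic
near $\overline\Bb{}^k$. Rescale $\psi$ so that $\|P\|=1$.

Write $z'=(z_2,\dots,z_k)$. For $w\in\Bb$, put $P_w(z')=P(w,z')$. By the
reproducing property, for every $u$ holomorphic near $\overline\Bb{}^{k-1}$,
\begin{equation}\label{pin}
\psi\big(K(\langle z_1,w\rangle)\,u(z')\big)=\int u\,\overline{P_w}\,d\mu .
\end{equation}

\section{The test fields}

Fix $w\in\Bb$ with $w\ne0$. Choose unitary coordinates $z=(x,y_1,\dots,y_{n-1})$
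in which $w=(|w|,0,\dots,0)$. Put $t=\langle z,w\rangle=|w|x$, and
\[
f(t)=\frac{t^2}{(1-t)^{Q/2}},\qquad G(t)=\frac t{(1-t)^Q},\qquad
G_1=(tG)'=\frac{2t}{(1-t)^Q}+\frac{Qt^2}{(1-t)^{Q+1}} .
\]
We use the vector fields
\[
\xi_j=f(t)\,\frac\partial{\partial y_j}\quad(1\le j\le n-1),
\qquad
\eta=xG(t)\,\frac\partial{\partial x}.
\]
They are holomorphic near $\overline\Bb$ and have zero $1$-jet at the origin. Also
$\Div\xi_j=0$ and $\Div\eta=G_1(t)$.

\subsection*{4.1. The shears}
Write $F(x)=f(|w|x)$, and define
\begin{equation}\label{Lambda}
\Lambda_w(z)=\frac N\delta\Big[(n-1+|y|^2)|F|^2-|y|^2(1-|x|^2)|F'|^2
-2|y|^2\RE\big(xF'\bar F\big)\Big].
\end{equation}
For $n=1$ this is zero.

\begin{Lemma}\label{shear}
$\displaystyle\int\sum_{i\ge2}\Lambda_w(z_i)\,|P_w|^2d\mu\le0$.
\end{Lemma}

\begin{proof}
The field $\xi_j$ is divergence-free and kills every function of $t$. Let $\Theta_j$
be its diagonal action in the variables $z'$. Then
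\[
L_{\xi_j}\big(K(\langle z_1,w\rangle)u(z')\big)
=K(\langle z_1,w\rangle)\,\Theta_j(u).
\]
Since $\psi$ is singular, \eqref{pin} shows that
$\int\Theta_j(u)\overline{P_w}\,d\mu=0$. So Lemma~\ref{comm} applies to $\xi_j$ and
$R=P_w$. It remains to show that
\[
\sum_j\big(|\xi_j|_\varphi^2-|\partial(\xi_j\varphi)|^2_\varphi\big)=\Lambda_w .
\]

By \eqref{metric},
\[
\sum_j|\xi_j|^2_\varphi=\frac N\delta\Big(n-1+\frac{|y|^2}\delta\Big)|F|^2 .
\]
Further, $\xi_j\varphi=NF\bar y_j/\delta$. Hence
\[
\partial(\xi_j\varphi)=\frac{N\bar y_j}\delta\,\beta,\qquad\text{where}\quad
\beta=F'dx+\frac F\delta\sum_a\bar z^a\,dz^a .
\]
We have
\begin{align*}
|\beta|^2&=|F'|^2+\frac2\delta\RE(xF'\bar F)+\frac{|z|^2}{\delta^2}|F|^2,\\
|\beta(z)|^2&=|x|^2|F'|^2+\frac{2|z|^2}\delta\RE(xF'\bar F)
+\frac{|z|^4}{\delta^2}|F|^2 .
\end{align*}
So, by \eqref{metric},
\[
\sum_j|\partial(\xi_j\varphi)|_\varphi^2=\frac{N|y|^2}\delta
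\Big[(1-|x|^2)|F'|^2+2\RE(xF'\bar F)+\frac{|z|^2}\delta|F|^2\Big].
\]
Subtracting and using $1-|z|^2=\delta$, we get \eqref{Lambda}.
\end{proof}

\subsection*{4.2. The field along $w$}
For $\lambda\in\C$, put
\[
H_{w,\lambda}(z)=\eta\varphi+(\lambda-1)\Div\eta
=\frac N\delta\,|x|^2G(t)+(\lambda-1)G_1(t).
\]
In the module $F_\lambda$ we have $L_\eta K(t)=E_\lambda(t)$, where
\begin{equation}\label{E}
E_\lambda=tGK'+\lambda G_1K
=\frac{(\nu+\lambda Q)\,t^2}{(1-t)^{\nu+Q+1}}+\frac{2\lambda t}{(1-t)^{\nu+Q}}
=:\sum_a\gamma_a(\lambda)\,t^a .
\end{equation}
Let $P_{j,a}$ be the part of $P$ of degree $a$ in the variable $z_j$.

\begin{Lemma}\label{along}
Put $S(w)=\psi\big(E_{\lambda_1}(\langle z_1,w\rangle)\,P_w(z')\big)$. Then
\[
\int\sum_{i\ge2}H_{w,\lambda_i}(z_i)\,|P_w|^2d\mu=-S(w),
\qquad
\int S(w)\,d\mu(w)=\sum_a\frac{\gamma_a(\lambda_1)}{b_a}\,\|P_{1,a}\|^2 .
\]
\end{Lemma}

\begin{proof}
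Let $L'_\eta$ be the action of $\eta$ in the variables $z'$. Apply $\psi\circ L_\eta$
to $K(\langle z_1,w\rangle)P_w(z')$. By the Leibniz rule and \eqref{pin},
\[
0=S(w)+\int(L'_\eta P_w)\,\overline{P_w}\,d\mu .
\]
Formula \eqref{parts} with $U=|P_w|^2$ turns this into the first equality.

For the second, note that
$S(w)=\sum_{a\le d}\gamma_a(\lambda_1)\,\psi\big(\langle z_1,w\rangle^aP_w\big)$.
By \eqref{berg}, $\int\langle z_1,w\rangle^aP_w\,d\mu(w)=P_{1,a}/b_a$. Finally,
$\psi(P_{1,a})=\|P_{1,a}\|^2$.
\end{proof}

\subsection*{4.3. A pointwise inequality}
The functions $\Lambda_w$ and $H_{w,\lambda}$ are both singular where $t$ is close
to $1$. Admissibility says that a suitable combination of them is positive there.

\begin{Lemma}\label{point}
Let $Q$ and $c$ satisfy \eqref{chi}. There are an integer $N\ge\max(4,Q)$ and a
constant $C_0$, depending only on $n,Q,c$, such that
\[
\Lambda_w(z)+c\RE H_{w,\lambda}(z)\ge-C_0\,\frac N{\delta(z)}
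\]
for all $z,w\in\Bb$ with $w\ne0$, and all $|\lambda|\le1$.
\end{Lemma}

\begin{proof}
Write $1-t=\rho e^{i\theta}$. Since $|t|<1$, we have $|\theta|<\pi/2$. Suppose first
that $\rho\le1/2$. The constants in $O(\cdot)$ below depend only on $n,Q,c$. We
have $1-\rho\le|t|\le|x|\le1$, and
\begin{equation}\label{geom}
|y|^2+\delta=1-|x|^2\le1-|t|^2\le2\rho\cos\theta .
\end{equation}
Moreover,
\[
|F|^2=|t|^4\rho^{-Q},\qquad
\frac{xF'}F=\frac{tf'}f=\frac{Q\,e^{-i\theta}}{2\rho}+2-\frac Q2 .
\]
By \eqref{geom},
\begin{gather*}
|y|^2(1-|x|^2)\,\Big|\frac{F'}F\Big|^2\le Q^2\cos^2\theta+O(\rho),\\
2|y|^2\RE\frac{xF'}F\le2Q\cos^2\theta+O(\rho).
\end{gather*}
Therefore
\begin{equation}\label{Lam2}
\Lambda_w\ge\frac N\delta\,\rho^{-Q}\big[n-1-Q(Q+2)\cos^2\theta-O(\rho)\big].
\end{equation}

Next, $\RE(|x|^2G)=\rho^{-Q}(\cos Q\theta+O(\rho))$. Also
$|G_1|\le\rho^{-Q}(2+Q/\rho)$, and $\delta\le2\rho$ by \eqref{geom}. So
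\[
|(\lambda-1)G_1|\le\frac N\delta\,\rho^{-Q}\cdot\frac{4Q+8\rho}N .
\]
Adding up, we find
\[
\Lambda_w+c\RE H_{w,\lambda}\ge
\frac N\delta\,\rho^{-Q}\Big[\chi(\theta)-\frac{4cQ}N-O(\rho)\Big].
\]
Let $\chi_0>0$ be the minimum of $\chi$ on $[-\pi/2,\pi/2]$. Choose
$N\ge\max(4,Q,8cQ/\chi_0)$. Then the bracket is nonnegative for $\rho\le\rho_0$,
where $\rho_0\in(0,1/2]$ depends only on $n,Q,c$.

For $\rho\ge\rho_0$, the functions $f,f',G,G_1$ are bounded in terms of $\rho_0$ and
$Q$. Since $\delta\le1$, both $|\Lambda_w|$ and $|H_{w,\lambda}|$ are then at most a
constant times $N/\delta$.
\end{proof}

\section{The bound on the degree}

We prove Statement~\ref{core}. Fix $c$ and $N$ as in Lemma~\ref{point}. All
constants below depend only on $n$ and $Q$.

By Lemmas~\ref{shear}, \ref{along} and \ref{point}, for every $w\ne0$,
\[
-c\RE S(w)\ge\int\sum_{i\ge2}\big(\Lambda_w+c\RE H_{w,\lambda_i}\big)(z_i)\,|P_w|^2d\mu
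\ge-C_0\int\sum_{i\ge2}\frac N{\delta(z_i)}\,|P_w|^2d\mu .
\]
The polynomial $P$ is homogeneous of degree $d$ and has norm $1$. Hence
\begin{equation}\label{mean}
\sum_a\|P_{j,a}\|^2=1\quad\text{for each }j,\qquad
\sum_j\sum_aa\,\|P_{j,a}\|^2=d .
\end{equation}
Integrate the inequality over $w$. By Lemma~\ref{along}, the second formula of
\eqref{berg} and \eqref{mean},
\begin{equation}\label{one}
c\sum_a\frac{\RE\gamma_a(\lambda_1)}{b_a}\,\|P_{1,a}\|^2\le C_0\big(d+k(N+n)\big).
\end{equation}

For $p>0$, the coefficient of $t^a$ in $(1-t)^{-p}$ is asymptotic to
$a^{p-1}/\Gamma(p)$. For $|\lambda|\le1$ we have $\RE(\nu+\lambda Q)\ge\nu-Q>0$. So
\eqref{E} gives constants $c_1>0$ and $C_1$ such that
\[
\frac{\RE\gamma_a(\lambda)}{b_a}\ge c_1a^{1+Q}-C_1
\qquad\text{for all }a\ge0\text{ and }|\lambda|\le1 .
\]
Any variable can be frozen in place of the first one. Thus \eqref{one} gives
\[
\sum_aa^{1+Q}\,\|P_{j,a}\|^2\le C_2(d+k)\qquad(1\le j\le k).
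\]

By \eqref{mean}, the numbers $\|P_{j,a}\|^2/k$ form a probability distribution in
which $a$ has mean $d/k$. Average over $j$ and apply Jensen's inequality:
\[
(d/k)^{1+Q}\le C_2(d+k).
\]
So either $d\le k$, or $d^Q\le2C_2k^{1+Q}$. This proves Statement~\ref{core}, and
with it Theorem~\ref{main} for every admissible $Q$. \qed

\section{The admissible exponents}

The function $\chi$ is even, so we consider $0\le\theta\le\pi/2$.

\subsection*{6.1. The line}
If $Q<1$, then $\cos Q\theta\ge\cos(Q\pi/2)>0$. So \eqref{chi} holds for large $c$.

\subsection*{6.2. Exponents between $1$ and $2$}
Let $1\le Q<2$. Then
\[
\chi'(\theta)=Q\sin Q\theta\,\Big((Q+2)\frac{\sin2\theta}{\sin Q\theta}-c\Big).
\]
The ratio $\sin2\theta/\sin Q\theta$ decreases on $(0,\pi/2)$, because $u\cot u$
decreases on $(0,\pi)$. So $\chi'$ can change sign only from plus to minus. Hence
the minimum of $\chi$ is one of the numbers
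\[
\chi(0)=n-1-Q(Q+2)+c,\qquad\chi(\pi/2)=n-1+c\cos(Q\pi/2).
\]

a) Let $n\ge2$, $Q=6/5$ and $c=3$. Then $\chi(0)\ge4/25$, and
$\chi(\pi/2)\ge1-\frac34(\sqrt5-1)>0$.

b) Let $n\ge5$, $1\le Q<2$ and $c=4$. Then $\chi(0)\ge8-Q(Q+2)>0$, and
$\chi(\pi/2)\ge4+4\cos(Q\pi/2)>0$.

\subsection*{6.3. The general case}
Let $n\ge2$ and $Q=\sqrt n-1$. Then $Q(Q+2)=n-1$, so
\[
\chi(\theta)=(n-1)\sin^2\theta+c\cos Q\theta .
\]
Choose $\theta_0\in(0,\pi/2)$ with $Q\theta_0<\pi/2$, and then
$0<c<(n-1)\sin^2\theta_0$. For $\theta\le\theta_0$, the first term is nonnegative
and the second is positive. For $\theta\ge\theta_0$, the first term exceeds $c$.
So $\chi>0$.

This verifies the table in \S1 and completes the proofs of Theorem~\ref{main} and
Corollary~\ref{growth}.

\section{The divergence-free case}

We prove Theorem~\ref{svect}. Divergence-free fields include the constant ones, and
they act on $\Vol^\lambda$ as on functions. So the reduction of \S2 applies with
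$\lambda=0$ and $\ell=1$. It gives a nonzero homogeneous functional $\psi$, of
degree $d\ge\ord B$, in $k=\sum(1+r(V_i))$ vector variables. This functional kills
the image of every divergence-free field in $\cL_1$. The Taylor polynomials of a
divergence-free field are divergence-free, so holomorphic fields may again be used.

Take $N=4$. Lemma~\ref{shear} and the estimate \eqref{Lam2} are unchanged, since the
shears are divergence-free. Replace $\eta$ by
\[
\tilde\eta=xG(t)\frac\partial{\partial x}
-\frac{G_1(t)}{n-1}\sum_jy_j\frac\partial{\partial y_j}.
\]
This field is divergence-free and has zero $1$-jet, and $\tilde\eta K(t)=E_0(t)$.
So Lemma~\ref{along} holds with $\lambda_1=0$ and with every $H_{w,\lambda_i}$
replaced by
\[
\tilde H_w=\tilde\eta\varphi
=\frac N\delta\Big(|x|^2G-\frac{|y|^2}{n-1}\,G_1\Big).
\]
For $\rho\le1/2$, the inequalities $|y|^2\le2\rho$ and
$|G_1|\le\rho^{-Q}(2+Q/\rho)$ give
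\[
|\tilde H_w|\le(3+2Q)\,\frac N\delta\,\rho^{-Q}.
\]
Since $Q<\sqrt n-1$, the number $\chi_1=n-1-Q(Q+2)$ is positive. Put
$c=\chi_1/(6+4Q)$. By \eqref{Lam2}, we have $\Lambda_w+c\RE\tilde H_w\ge0$ for small
$\rho$. As in Lemma~\ref{point}, it follows that
$\Lambda_w+c\RE\tilde H_w\ge-C_0N/\delta$ everywhere.

Finally, $\gamma_a(0)/b_a\ge c_1a^{1+Q}-C_1$ for some $c_1>0$, by \eqref{E}. The
argument of \S5 now gives $d\le C(n,Q)\,k^{1+1/Q}$. \qed

\end{document}
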